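\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Sampling Threshold for Low-rank Tensor Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamaguchi and Tanigawa proved that, for fixed $d$ and $k\geq 3$, a generic real or complex $n\times\dots\times n$ tensor of order $k$ and CP rank $d$ is determined with high probability by $n\log n+dn\log\log n+o(n\log\log n)$ uniformly random entries.
We give a short, self-contained proof that uses only linear algebra, Chebyshev's inequality and the union bound.
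The proof works over every field, replaces genericity by the non-vanishing of explicit minors, and lowers the coefficient $d$ of the second term to the optimal value $d-1$.
\end{abstract}

\section{Introduction}
Let $\F$ be a field, and consider tensors $T\in\F^{n\times\dots\times n}$ of order $k$.
The {\em (CP) rank} of $T$ is the least $d$ for which there are vectors $x_j^i\in\F^n$ with
\begin{equation}\label{eq:tensor}
T=\sum_{j=1}^d x_j^1\otimes x_j^2\otimes\dots\otimes x_j^k .
\end{equation}
A tensor of rank $d$ has $n^k$ entries but is described by $dkn$ parameters, so a small sample of its entries may be expected to determine the rest.
The tensor completion problem asks how small a random sample can be.

For constant rank, guarantees of the form $n^{k/2}\,{\rm polylog}(n)$ are known under incoherence assumptions; see, e.g., \cite{JO,LM}.
Hamaguchi and Tanigawa~\cite{HT} showed that about $n\log n$ entries already determine a generic tensor.
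Their proof combines rigidity theory with identifiability theorems for secant varieties, and we know of no other proof.
In the matrix case, a bound with the optimal leading term was derived from connectivity conditions by Garamv\"olgyi et al.~\cite[Section 8.5]{GJJV}.
For rank one, Gomez-Leos and L\'opez~\cite{GL} gave an elementary algorithm that uses $O(n^2\log n)$ entries.
The purpose of this paper is to give an elementary proof of the theorem of Hamaguchi and Tanigawa.

\subsection{Problem setting}
Throughout, $k\geq2$ and $d\geq 1$ are fixed, $n\geq d$, and asymptotics refer to $n\to\infty$.
\begin{description}
\item[Unique recovery:]
A set of positions {\em determines} a tensor $T$ of rank $d$ if no other tensor of rank at most $d$ agrees with $T$ at those positions.
As in~\cite{HT}, recovery is exact and running time is not considered.
\item[Sampling:]
The observed positions form a uniformly random $m$-element subset of the $n^k$ positions.
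\item[Assumptions on entries:]
For $\F\in\{\mathbb R,\mathbb C\}$, a tensor of rank $d$ is {\em generic} if it has a decomposition (\ref{eq:tensor}) whose $dkn$ parameters are algebraically independent over $\mathbb Q$.
We need less.
The {\em $i$-th flattening} of $T$ is the $n\times n^{k-1}$ matrix that lists the entries of $T$, with the $i$-th index as the row index.
We call a tensor of rank $d$ {\em nondegenerate} if all $d\times d$ minors of its $k$ flattenings are nonzero.
Generic tensors are nondegenerate (Lemma~\ref{lem:generic}).
\end{description}

\subsection{Main result}
The main theorem of~\cite{HT} reads as follows.\footnote{We take the error term from the abstract of~\cite{HT}. This covers the error term $o(\log\log n)$ printed in Theorem 1.1 there.}

\begin{theorem}[Hamaguchi and Tanigawa]\label{thm:HT}
Let $\F\in\{\mathbb R,\mathbb C\}$ and $k\geq3$, and let $T$ be a generic tensor of order $k$ and rank $d$.
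With probability tending to $1$, a uniformly random set of $n\log n+dn\log\log n+o(n\log\log n)$ positions determines $T$.
\end{theorem}

We obtain it as the case $c_n=(1+o(1))\log\log n$ of the following statement.

\begin{theorem}\label{thm:main}
Let $\F$ be any field, let $k\geq2$, and let
\[
m=n\log n+(d-1)n\log\log n+c_n n\leq n^k,\qquad c_n\to\infty .
\]
With probability tending to $1$, a uniformly random set of $m$ positions determines every nondegenerate tensor of order $k$ and rank $d$.
\end{theorem}

The bound is best possible: if $c_n\to-\infty$, then with probability tending to $1$ no such tensor is determined.
In fact, with high probability, recovery becomes possible at the very moment when every slice contains $d$ observed entries (Theorem~\ref{thm:hitting}).
This closes the gap between the coefficients $d-1$ and $d$ left in~\cite{HT}.

\subsection{Outline of the proof}
Hamaguchi and Tanigawa certify uniqueness through a criterion with three conditions: global rigidity in dimension one, local rigidity in dimension $d+1$, and a rank condition on weighted adjacency matrices.
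The criterion rests on a theorem of Massarenti and Mella~\cite{MM} (an alternative route uses~\cite{CO}), and its conditions are checked by studying closures in polymatroids.

We use no such criterion.
Instead we take a second tensor $S$ of rank at most $d$ that fits the observations, and we look at the set $D$ of positions where $S\neq T$.
There are three steps.
\begin{description}
\item[(i)] Tensors of bounded rank have few zero patterns. Hence $D$ has small density, for all $S$ and $T$ at once.
\item[(ii)] If $D$ is nonempty and has small density, then the sample has a {\em blocking set}. This is a small family of slices, each of which has fewer than $d$ observed entries outside the other slices of the family.
\item[(iii)] A random sample has no blocking set.
\end{description}

Step (i) is the double sampling argument of Vapnik and Chervonenkis~\cite{VC} and Haussler and Welzl~\cite{HW}, applied with the zero-pattern bound of R\'onyai, Babai and Ganapathy~\cite{RBG}.
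Sign patterns were used in a similar spirit for generalization bounds by Srebro, Alon and Jaakkola~\cite{SAJ} for matrices and by Nickel and Tresp~\cite{NT} for tensors.
Zero patterns also appear in recent work on matrix completion by Yan et al.~\cite{Yan}.
Step (ii) combines an averaging argument with the standard device of completing an entry from a vanishing minor; see, e.g., \cite{KTT}.
The plan of first controlling most indices and then reaching the others by expansion is due to Lew et al.~\cite{LNPR} and is also followed in~\cite{HT}.
Step (iii) is a version of their expansion lemma (cf.~\cite[Lemma 5.3]{HT}), with a shorter calculation.
What is new here is the use of (i) and (ii) to pass directly to exact uniqueness.
All of these ingredients are proved below.

Section~\ref{sec:det} contains step (ii), and Section~\ref{sec:random} contains steps (i) and (iii).
Theorems~\ref{thm:HT} and~\ref{thm:main} follow in Section~\ref{subsec:main}.
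The rest of Section~\ref{sec:threshold} gives refinements that these two theorems do not need.

\subsection{Notations}
\paragraph{Hypergraphs.}
Let $V$ be the disjoint union of sets $V_1,\dots,V_k$ of size $n$.
An {\em edge} is a subset of $V$ with exactly one vertex in each $V_i$, and $K_n^k$ is the hypergraph of all $n^k$ edges.
We index the entries of a tensor by edges, so that a set of observed positions is the edge set $E(G)$ of a subgraph $G\subseteq K_n^k$ with vertex set $V$.
A tensor $T$ has rank at most $d$ if and only if there are vectors $x_v=(x_{v,1},\dots,x_{v,d})\in\F^d$ for $v\in V$ such that
\begin{equation}\label{eq:entries}
T_e=\sum_{j=1}^d\prod_{v\in e}x_{v,j}\qquad\text{for every edge $e$}.
\end{equation}
We write $f+v$ for $f\cup\{v\}$.

\paragraph{Random subgraphs.}
Give the edges independent uniform labels in $[0,1]$.
For a probability $p$, let $G(n,p)$ consist of the edges with label at most $p$.
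For an integer $m$, let $G(n,m)$ consist of the $m$ edges with the smallest labels; this is a uniformly random $m$-set of edges.
Any two of these graphs are nested.
An event holds {\em a.a.s.}~if its probability tends to $1$.

\section{A Combinatorial Condition for Unique Recovery}\label{sec:det}
This section is deterministic.

\subsection{Nondegenerate tensors}
Suppose that $T$ is given by (\ref{eq:entries}).
For $f\subseteq V$, put $x_f=\big(\prod_{v\in f}x_{v,j}\big)_{j=1}^d\in\F^d$.
The rows of the $i$-th flattening are indexed by the vertices $u\in V_i$, and its columns by the sets $f$ with one vertex in each of the other classes.
Its $(u,f)$-entry is
\begin{equation}\label{eq:flat}
T_{f+u}=x_u^\top x_f .
\end{equation}
In particular, every flattening has rank at most $d$.

\begin{lemma}\label{lem:generic}
A generic tensor of rank $d$ is nondegenerate.
\end{lemma}
\begin{proof}
By (\ref{eq:flat}), the minor with rows $u_1,\dots,u_d$ and columns $f_1,\dots,f_d$ equals
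\[
\det(x_{u_1},\dots,x_{u_d})\cdot\det(x_{f_1},\dots,x_{f_d}).
\]
In the second determinant, a permutation $\pi$ contributes $\pm\prod_j\prod_{v\in f_{\pi(j)}}x_{v,j}$.
The variables with second index $j$ identify $f_{\pi(j)}$, so these $d!$ monomials are distinct.
The same holds for the first determinant.
Hence the minor is a nonzero integer polynomial in the $x_{v,j}$, and it does not vanish at algebraically independent values.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $T$ be nondegenerate of rank $d$, and let $S$ have rank at most $d$.
Let $U\subseteq V$ have at least $d$ vertices in each class, and suppose that $S$ and $T$ agree on all edges contained in $U$.
Let $v\in V\setminus U$.
If $S$ and $T$ agree on $d$ edges $e$ with $e\setminus U=\{v\}$, then they agree on all such edges.
\end{lemma}
\begin{proof}
Let $v\in V_i$, let $f_1+v,\dots,f_d+v$ be the given edges, and let $f+v$ be another edge with $f\subseteq U$.
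Choose distinct $u_1,\dots,u_d\in U\cap V_i$.
In the $i$-th flattenings of $S$ and of $T$, take the submatrices with rows $u_1,\dots,u_d,v$ and columns $f_1,\dots,f_d,f$.
Both are singular, and they coincide except possibly at $(v,f)$.
The cofactor of that entry is a $d\times d$ minor of a flattening of $T$, so it is nonzero.
Therefore $S_{f+v}=T_{f+v}$.
\end{proof}

\subsection{Nets and blocking sets}
Let $G\subseteq K_n^k$.
\begin{itemize}
\item $G$ is an {\em $\eps$-net} if every tensor of rank at most $2d$ that vanishes on $E(G)$ has fewer than $\eps n^k$ nonzero entries.
\item A set $B\subseteq V$ is {\em blocking} in $G$ if $1\leq|B|\leq n/4$ and, for each $v\in B$, fewer than $d$ edges $e$ of $G$ satisfy $e\cap B=\{v\}$.
\end{itemize}

\begin{theorem}\label{thm:test}
Let $\eps=1/(5kd^k)$.
If $G$ is an $\eps$-net with no blocking set, then $G$ determines every nondegenerate tensor of rank $d$.
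\end{theorem}
\begin{proof}
Suppose that $T$ is nondegenerate of rank $d$, and that $S\neq T$ has rank at most $d$ and agrees with $T$ on $E(G)$.
Let $D=\{e:S_e\neq T_e\}$.
Since $S-T$ has rank at most $2d$, we have $0<|D|<\eps n^k$.

Form a set $X$ by choosing a uniformly random $d$-subset of each class, independently.
Let $Y_0$ be the number of edges of $D$ contained in $X$, and let $Y_1$ be the number of edges of $D$ with exactly one vertex outside $X$.
Then
\[
\mathbb E\left[Y_0+\frac{4}{n}Y_1\right]
\leq |D|\left(\Big(\frac dn\Big)^k+\frac{4k}{n}\Big(\frac dn\Big)^{k-1}\right)
<\eps\,(d^k+4kd^{k-1})\leq1 .
\]
So we may fix $X$ with $Y_0=0$ and $Y_1<n/4$.

Let $U\supseteq X$ be a maximal vertex set containing no edge of $D$, and let $B=V\setminus U$.
Since $D$ is nonempty, so is $B$.
For each $v\in B$, maximality gives an edge $e\in D$ with $e\cap B=\{v\}$.
Hence, by Lemma~\ref{lem:extension},
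\begin{equation}\label{eq:few}
\text{fewer than $d$ edges $e\notin D$ satisfy $e\cap B=\{v\}$.}
\end{equation}
In particular, at least one of the $d^{k-1}\geq d$ edges $e$ with $e\setminus X=\{v\}$ belongs to $D$.
This holds for every $v\in B$, so $|B|\leq Y_1<n/4$.
As $E(G)$ is disjoint from $D$, (\ref{eq:few}) now shows that $B$ is blocking in $G$, a contradiction.
\end{proof}

\section{Nets and Blocking Sets in Random Subgraphs}\label{sec:random}
We now check the two hypotheses of Theorem~\ref{thm:test}.
Fix a real number $c$ and put
\begin{equation}\label{eq:p}
\lambda=\log n+(d-1)\log\log n+c,\qquad p=\frac{\lambda}{n^{k-1}} .
\end{equation}

\begin{lemma}\label{lem:net}
For every fixed $\eps>0$, a.a.s.~$G(n,p)$ is an $\eps$-net.
\end{lemma}

\begin{lemma}\label{lem:blocking}
Let $C=7kd2^d$.
For all sufficiently large $n$ and all $1\leq b\leq n/4$, the expected number of blocking sets of size $b$ in $G(n,p)$ is at most $(C\ee^{-c}/\sqrt b)^b$.
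\end{lemma}

\subsection{Proof of Lemma~\ref{lem:net}}
We first recall the zero-pattern bound of~\cite{RBG}, together with its proof.

\begin{lemma}[R\'onyai, Babai and Ganapathy]\label{lem:RBG}
Let $h_1,\dots,h_w$ be polynomials of degree at most $k$ in $N$ variables over $\F$.
As $y$ ranges over $\F^N$, the set $\{i:h_i(y)\neq0\}$ takes at most $\binom{kw+N}{N}$ values.
\end{lemma}
\begin{proof}
For each value $A$, choose a point $y_A$ that attains it, and put $g_A=\prod_{i\in A}h_i$.
Then $g_A(y_{A'})\neq0$ if and only if $A\subseteq A'$.
If the sets are listed by size, the matrix $(g_A(y_{A'}))$ is therefore triangular with nonzero diagonal.
So the $g_A$ are linearly independent.
They lie in the space of polynomials of degree at most $kw$, which has dimension $\binom{kw+N}{N}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $G=G(n,p)$, $G'=G(n,2p)$ and $\mu=pn^k=\lambda n$.
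Let $\mathcal A$ be the event that $G$ is not an $\eps$-net.
Let $\mathcal A'$ be the event that some tensor of rank at most $2d$ vanishes on $E(G)$ and is nonzero on at least $\eps\mu/2$ edges of $G'$.

First condition on a graph $G$ for which $\mathcal A$ holds.
Fix a tensor of rank at most $2d$ that vanishes on $E(G)$ and is nonzero on at least $\eps n^k$ edges.
These edges belong to $G'$ independently, each with probability $p/(1-p)\geq p$.
The number that do is binomial with mean at least $\eps\mu$.
By Chebyshev's inequality, it is at least $\eps\mu/2$ with probability at least $1-4/(\eps\mu)$.
Thus $\PP[\mathcal A]\leq2\,\PP[\mathcal A']$ for large $n$.

Now condition on $G'$ instead.
By Chebyshev's inequality, a.a.s.~$G'$ has at most $3\mu$ edges, and we assume that it does.
By (\ref{eq:entries}), the entries of a tensor of rank at most $2d$ are polynomials of degree $k$ in $N=2dkn$ variables.
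By Lemma~\ref{lem:RBG}, the supports of all such tensors intersect $E(G')$ in at most
\[
\left(\frac{\ee(3k\mu+N)}{N}\right)^{N}=\exp(O(n\log\lambda))
\]
different sets.
Each edge of $G'$ belongs to $G$ independently with probability $1/2$.
So a given subset of $E(G')$ of size at least $\eps\mu/2$ is disjoint from $E(G)$ with probability at most $2^{-\eps\lambda n/2}$.
Since $\lambda\to\infty$, the union bound gives
\[
\PP[\mathcal A']\leq o(1)+\exp(O(n\log\lambda))\,2^{-\eps\lambda n/2}=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blocking}}
\begin{proof}
Take $n$ so large that $1\leq\lambda\leq2\log n$ and $(1-p)^{-d}\leq2$.
Fix $B\subseteq V$ of size $b$ and $v\in B$, and let $s$ be the number of edges $e$ of $K_n^k$ with $e\cap B=\{v\}$.
Every other vertex of $B$ lies in at most $n^{k-2}$ of the $n^{k-1}$ edges through $v$, so $\lambda(1-b/n)\leq sp\leq\lambda$.
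Hence
\[
\PP[{\rm Bin}(s,p)<d]\leq\sum_{j=0}^{d-1}(sp)^j(1-p)^{s-j}
\leq2d\,\lambda^{d-1}\ee^{-\lambda}\,\ee^{\lambda b/n}
\leq\frac{d2^d\ee^{-c}}{n}\,n^{2b/n}.
\]
By convexity, $n^t\leq1+tn$ for $0\leq t\leq1$.
Taking $t=4b/n$ gives $n^{2b/n}\leq\sqrt{5b}$.

Distinct vertices $v\in B$ involve disjoint sets of edges, so the corresponding events are independent.
There are $\binom{kn}{b}\leq(\ee kn/b)^b$ choices of $B$.
The expected number of blocking sets of size $b$ is therefore at most
\[
\left(\frac{\ee kn}{b}\cdot\frac{d2^d\ee^{-c}\sqrt{5b}}{n}\right)^b\leq\left(\frac{C\ee^{-c}}{\sqrt b}\right)^b.\qedhere
\]
\end{proof}

\section{Recovery Threshold}\label{sec:threshold}

\subsection{Proof of the main theorem}\label{subsec:main}
\begin{proof}[Proof of Theorems~\ref{thm:HT} and~\ref{thm:main}]
Let $m$ be as in Theorem~\ref{thm:main}.
Fix $c$, and define $p$ by (\ref{eq:p}).
For large $n$ we have $m\geq pn^k+n$, while the number of edges of $G(n,p)$ has mean $pn^k$ and variance $O(n\log n)$.
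So a.a.s.~$G(n,p)\subseteq G(n,m)$.
By Theorem~\ref{thm:test} and Lemmas~\ref{lem:net} and~\ref{lem:blocking}, the probability that $G(n,m)$ fails to determine some nondegenerate tensor of rank $d$ is at most
\[
o(1)+\sum_{b\geq1}(C\ee^{-c})^b .
\]
The sum tends to $0$ as $c\to\infty$, which proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:HT} follows by Lemma~\ref{lem:generic}.
\end{proof}

\subsection{Hitting time}
Let $M_d$ be the least $m$ for which $G(n,m)$ has minimum degree at least $d$.

\begin{theorem}\label{thm:hitting}
A graph of minimum degree less than $d$ determines no nondegenerate tensor of rank $d$.
On the other hand, a.a.s.~$G(n,M_d)$ determines all of them.
\end{theorem}
\begin{proof}
Let $T$ be nondegenerate and given by (\ref{eq:entries}), and let $v\in V_i$ have degree less than $d$ in $G$.
Choose $z\in\F^d\setminus\{0\}$ with $z^\top x_f=0$ for every column $f$ of the $i$-th flattening such that $f+v\in E(G)$.
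Replacing $x_v$ by $x_v+z$ preserves the observed entries.
It changes $T$, because the flattening has rank $d$ and so, by (\ref{eq:flat}), its vectors $x_f$ span $\F^d$.
This proves the first statement.

For the second we use the sandwiching argument of~\cite{LNPR}.
Fix $c$, and let $G_-=G(n,p)$, $G_*=G(n,M_d)$ and $G_+=G(n,2p)$.
The degrees in $G_-$ of the $n$ vertices of $V_1$ are independent.
Each equals $d-1$ with probability $(1+o(1))\lambda^{d-1}\ee^{-\lambda}/(d-1)!$, which is asymptotic to $\ee^{-c}/((d-1)!\,n)$.
Hence
\begin{equation}\label{eq:mindeg}
\PP[\text{$G_-$ has minimum degree at least $d$}]\leq\exp\left(-\frac{\ee^{-c}}{(d-1)!}\right)+o(1).
\end{equation}
A vertex of degree less than $d$ is a blocking set of size one.
So Lemma~\ref{lem:blocking}, applied with arbitrarily large constants in place of $c$, shows that a.a.s.~$G_+$ has minimum degree at least $d$.
Thus $G_-\subseteq G_*\subseteq G_+$, except with probability at most the right side of (\ref{eq:mindeg}).

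Suppose that these inclusions hold and that $B$ is blocking in $G_*$.
Then $B$ is blocking in $G_-$.
Moreover, since $G_*$ has minimum degree at least $d$, some edge of $G_*$, and hence of $G_+$, has at least two vertices in $B$.
For a fixed $B$ of size $b$, these two events about $G_-$ and $G_+$ depend on the labels of disjoint sets of edges.
The second has probability at most $\binom b2n^{k-2}\cdot2p\leq b^2\lambda/n$.
By Lemma~\ref{lem:blocking}, the probability that both occur for some $B$ is at most
\[
\frac{\lambda}{n}\sum_{b\geq1}b^2\left(\frac{C\ee^{-c}}{\sqrt b}\right)^b=o(1),
\]
because the series converges.
Finally, a.a.s.~$G_-$ is an $\eps$-net by Lemma~\ref{lem:net}, and then so is every graph containing it.
Hence $G_*$ satisfies the hypotheses of Theorem~\ref{thm:test}, except with probability at most $\exp(-\ee^{-c}/(d-1)!)+o(1)$.
Now let $c\to-\infty$.
\end{proof}

If $c_n\to-\infty$ in the formula for $m$ in Theorem~\ref{thm:main}, then a.a.s.~$G(n,m)\subseteq G(n,p)$ for every fixed $c$.
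By (\ref{eq:mindeg}) and the first part of Theorem~\ref{thm:hitting}, a.a.s.~$G(n,m)$ then determines no nondegenerate tensor of rank $d$.
So Theorem~\ref{thm:main} is sharp.

\subsection{Global rigidity}
Two decompositions (\ref{eq:tensor}) are {\em congruent} if one is obtained from the other by permuting the terms and scaling the $k$ factors of each term by numbers with product $1$.
Following~\cite{CMNT,HT}, a graph $G$ is {\em globally rigid} in $\F^d$ if, for every generic choice of the parameters in (\ref{eq:tensor}), all $d$-term decompositions with the same entries on $E(G)$ are congruent to it.
To recover this form of the result, we only need the classical uniqueness theorem that goes back to Jennrich and Harshman~\cite{Har}.

\begin{prop}\label{prop:unique}
If $k\geq3$ and every flattening of $T$ has rank $d$, then all $d$-term decompositions of $T$ are congruent.
\end{prop}
\begin{proof}
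Write $T=\sum_j x_j^1\otimes z_j=\sum_j y_j^1\otimes w_j$, where $z_j=x_j^2\otimes\dots\otimes x_j^k$ and $w_j=y_j^2\otimes\dots\otimes y_j^k$.
By the rank assumption, $x_1^i,\dots,x_d^i$ are linearly independent for each $i$, and both $(z_j)$ and $(w_j)$ are bases of the row space of the first flattening.
Viewed as an $n\times n^{k-2}$ matrix, $\sum_l a_lz_l$ has rank equal to the number of nonzero $a_l$, whereas $w_j$ has rank one.
So, after reordering, $w_j=a_jz_j$ with $a_j\neq0$ for all $j$.
The independence of the $z_j$ then gives $x_j^1=a_jy_j^1$.
Hence the two decompositions have the same nonzero rank-one terms, and they are congruent.
\end{proof}

Together with Lemma~\ref{lem:generic} and Theorem~\ref{thm:hitting}, this gives the following strengthening of \cite[Theorem 6.10]{HT}, which has $M_{d+1}$ in place of $M_d$.

\begin{cor}
Let $\F\in\{\mathbb R,\mathbb C\}$ and $k\geq3$.
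Then a.a.s.~$G(n,M_d)$ is globally rigid in $\F^d$.
\end{cor}

\section{Concluding Remarks}
The reason that $d$ observations per slice suffice can be read off from Lemma~\ref{lem:extension}.
Once the other slices are known, a new slice is the solution of a linear system in $d$ unknowns.
The extra observation in~\cite{HT} comes from the identifiability criterion used there, which asks for local rigidity in dimension $d+1$.

The method of~\cite{HT} also gives geometric information, such as the tangential weak non-defectiveness of random coordinate projections of the Segre variety.
We have not needed this and do not reprove it.
Like the original proof, ours gives no efficient algorithm, so it says nothing about the computational barrier near $n^{k/2}$ samples suggested by Barak and Moitra~\cite{BM}.

\end{document}
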